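# Categorical product formulas for sheaves on ruled surfaces and root stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in every rank, a semi-orthogonal decomposition for the stack of torsion-free sheaves on a ruled surface which are trivial on the generic fibre. It lifts the product formula of Yoshioka, Manschot and Mozgovoy. We also prove an analogue of Koseki's categorical blow-up formula in which the blow-up of a point is replaced by the root stack along a curve. Both results come from iterating a flip of Quot schemes on a curve.

## 1. Introduction

### 1.1. Main results

Betti numbers of moduli spaces of sheaves on rational and ruled surfaces are computed from the Harder–Narasimhan recursion and two product formulas. One is the blow-up formula, which Koseki [Kos1] lifted to a semi-orthogonal decomposition (SOD). Our first result lifts the other.

Let $\pi\colon S\to C$ be a $\mathbb P^1$-bundle over a smooth projective curve, with fibre class $F$. Fix $r\ge1$. Let $\mathfrak M(d,n)$ be the smooth stack of torsion-free sheaves on $S$ with Chern character $(r,dF,-n)$ which are trivial on the generic fibre. Its motivic class satisfies
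$$\sum_{n\ge0}[\mathfrak M(d,n)]\,q^n=[\mathrm{Bun}_r^d(C)]\prod_{p\ge1}\prod_{i=-r}^{r-1}\zeta_C(\mathbb L^{rp+i}q^p),\qquad \zeta_C(t)=\sum_{j\ge0}[C^{(j)}]t^j. \tag{1.1}$$
This is due to Yoshioka [Yos] in rank two. It was conjectured by Manschot [Man] for Hirzebruch surfaces and proved in general by Mozgovoy [Moz].

**Theorem 1.1.** *For all $r,d,n$ and every genus of $C$, there is an SOD*
$$D(\mathfrak M(d,n))=\Big\langle D\Big(\mathrm{Bun}_r^{\,d-|\vec j|}(C)\times\prod_{\alpha,p}C^{(j_{\alpha,p})}\Big)\Big\rangle .$$
*It has one component for each array $\vec j=(j_{\alpha,p})_{1\le\alpha\le 2r,\ p\ge1}$ of non-negative integers with $\sum p\,j_{\alpha,p}=n$.*

Thus the components correspond term by term to the expansion of (1.1).

The second result concerns projective moduli spaces. Let $(S,H)$ be a smooth polarized surface, $Z\subset S$ a smooth connected curve, and $m\ge2$. Let $M(w)$ be the moduli space of stable sheaves with Chern character $w=(r,w_1,w_2)$. For $\vec k=(k_1,\dots,k_{m-1})$, let $P(w;\vec k)$ parametrize chains
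$$E_0\supset E_1\supset\dots\supset E_{m-1}\supset E_0(-Z),\qquad E_0\in M(w),\quad \operatorname{length}(E_{i-1}/E_i)=k_i. \tag{1.2}$$
These are the stable sheaves on the $m$-th root stack of $(S,Z)$ with trivial isotropy action at the generic point of $Z$.

**Theorem 1.2.** *Suppose that $\gcd(r,H\cdot w_1)=1$. Suppose also that $r=1$, or $K_S\cdot H<0$, or $\omega_S\cong\mathcal O_S$. Then $P(w;\vec k)$ is smooth and projective, and there is an SOD*
$$D(P(w;\vec k))=\Big\langle D\Big(M\big(w+(0,0,\textstyle\sum p\,j_{\alpha,i,p})\big)\times\prod_{\alpha,i,p}Z^{(j_{\alpha,i,p})}\Big)\Big\rangle .$$
*It has one component for each array $(j_{\alpha,i,p})_{1\le\alpha\le r,\ 1\le i<m,\ p\ge0}$ of non-negative integers with $\sum_{\alpha,p}j_{\alpha,i,p}=k_i$ for all $i$.*

These theorems fall short of the problem that motivates them, which is to decompose the projective moduli spaces of a ruled surface in every rank. Theorem 1.1 decomposes the stack from which their invariants are computed, but we have not categorified the inversion of the Harder–Narasimhan recursion.

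### 1.2. Sketch of the proof

Let $V$ be a bundle of rank $a+b$ on $C$, with $b\ge a$. Consider generically surjective maps $V\to Q$ to sheaves of rank $b$. One can require either that the map is surjective or that $Q$ is locally free. In Theorem 3.1 we compare the two resulting spaces in families. Their categories differ by $b-a$ symmetric power factors.

A complex $E$ on a ruled surface is determined by two consecutive direct images $R\pi_*E(k)$, $R\pi_*E(k+1)$ and the multiplication map between them. Requiring both to be vector bundles defines a stack $\mathfrak M_k$. These stacks interpolate between $\mathrm{Bun}_r(C)$ and $\mathfrak M$, and each step is a flip of the above kind with $b-a=2r$.

For Theorem 1.2, forgetting $E_{m-1}$ presents $P(w;\vec k)$ as a relative Quot scheme of points on $Z$. The dual Quot scheme is again a space of chains (1.2), so Toda's Quot formula for curves can be applied repeatedly.

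### 1.3. Related works

1. The idea of iterating a Quot formula along a sequence of moduli spaces is Koseki's [Kos1], who used the sequence of Nakajima–Yoshioka [NY].
2. Our local input is Toda's wall-crossing formula for the framed one-loop quiver [Tod]. Toda globalized it for quotients of finite length, whereas Theorem 1.1 needs quotients of positive rank. For $C=\mathbb P^1$, the pair of spaces in Theorem 3.1 goes back to Strømme [Str]. Our charts are modelled on the handsaw description of Laumon spaces [Nak].
3. In rank one, a decomposition of $D(\mathrm{Hilb}^n(S))$ of the shape in Theorem 1.1 follows from the derived McKay correspondence, [Kos2] and [PV]. That argument does not apply in higher rank.
4. Ballard [Bal] treats changes of polarization in rank two. Bu–Pădurariu–Toda [BPT] decompose stacks of semistable objects into quasi-BPS categories. Krug [Kru] embeds the categories of certain moduli spaces into those of Hilbert schemes.

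### 1.4. Open questions

1. For a polarization close to $F$, the semistable sheaves form an open substack of $\mathfrak M(d,n)$. Can the SOD of Theorem 1.1 be refined and mutated so that it restricts to this substack? For $C=\mathbb P^1$, one would hope to obtain full exceptional collections in this way.
2. What replaces Theorem 1.2 when the isotropy action along $Z$ has several eigenvalues?

### 1.5. Plan of the paper

Section 2 contains the results of Toda that we use. Section 3 treats flips of Quot schemes of positive rank. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

**Notation and Convention.** The ground field is $\mathbb C$. Functors and fibre products are derived. For a derived stack $\mathfrak X$, we write $D(\mathfrak X)$ for its dg category of perfect complexes. This is $D^b\mathrm{Coh}(\mathfrak X)$ when $\mathfrak X$ is smooth and quasi-compact. In an SOD there are no morphisms from right to left. We write $C^{(j)}$ for the $j$-th symmetric power. For a tuple $\vec j$ of non-negative integers, we put $|\vec j|=\sum j_\alpha$ and $C^{(\vec j)}=\prod C^{(j_\alpha)}$.

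## 2. The Quot formula on curves

### 2.1. Quotients of finite length

Let $B$ be a smooth quasi-projective variety, and let $\mathcal G$ be a $B$-flat coherent sheaf of rank $r$ on $C\times B$. It has homological dimension at most one. Put $\mathcal H=\mathcal Ext^1(\mathcal G,\mathcal O)$. We write $\mathrm{Quot}(-,k)\to B$ for the relative Quot scheme of quotients of length $k$.

**Theorem 2.1** ([Tod]). *Suppose that $\mathrm{Quot}(\mathcal G,k)$ has pure dimension $\dim B+rk$. Suppose that, for $0\le l\le k$, the scheme $\mathrm{Quot}(\mathcal H,l)$ is empty or has pure dimension $\dim B-rl$. Then there is an SOD*
$$D(\mathrm{Quot}(\mathcal G,k))=\big\langle D\big(C^{(\vec j)}\times\mathrm{Quot}(\mathcal H,k-|\vec j|)\big):\vec j\in\mathbb Z_{\ge0}^r,\ |\vec j|\le k\big\rangle,$$
*provided these Quot schemes are smooth.*

Toda's theorem is stated for the bounded derived categories of quasi-smooth derived enhancements. The two numbers above are their virtual dimensions, so under our hypotheses the enhancements are classical.

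### 2.2. The framed one-loop quiver

Fix $a,b\ge0$. For a vector space $U$ of dimension $d$, put
$$R(d)=\mathrm{End}(U)\oplus\mathrm{Hom}(\mathbb C^b,U)\oplus\mathrm{Hom}(U,\mathbb C^a),$$
$$\mathfrak N(d)=[R(d)/GL(U)],\qquad X_d=R(d)/\!\!/GL(U).$$
Call a subspace $U''\subset U$ *null* if it is preserved by the endomorphism and killed by the map to $\mathbb C^a$. There are two open substacks:

- $\mathfrak N^-(d)$, where there is no non-zero null subspace;
- $\mathfrak N^+(d)$, where the image of $\mathbb C^b$ generates $U$ under the endomorphism.

Let $\mathfrak E(d,j)$ be the stack of points of $\mathfrak N(d)$ together with a null subspace $U''$ of dimension $j$. We have a diagram over $X_d$:
$$\mathbb A^j\times\mathfrak N(d-j)\xleftarrow{\ q\ }\mathfrak E(d,j)\xrightarrow{\ p\ }\mathfrak N(d). \tag{2.1}$$
Here $q$ records the characteristic polynomial on $U''$ and the induced data on $U/U''$. The left-hand stack maps to $X_d$ by direct sum. Put
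$$\Psi_j(G)=p_*q^*\big(G\otimes\det(U/U'')\big).$$

Let $W_c(d)\subset D(\mathfrak N(d))$ be the thick subcategory generated by the Schur bundles $\Sigma_\chi=\Sigma_\chi(U)$ with $c>\chi_1\ge\dots\ge\chi_d\ge0$. Let $W'_c(d-j)\subset D(\mathbb A^j\times\mathfrak N(d-j))$ be the thick subcategory generated by the pull-back of $W_c(d-j)$.

The next result is Toda's local wall-crossing formula [Tod]. We include a proof, because we need these particular functors.

**Proposition 2.2.**

1. *If $c>a$, then $\Psi_j$ is fully faithful on $W'_{c-1}(d-j)$, and*
$$W_c(d)=\langle\Psi_dW'_{c-1}(0),\dots,\Psi_0W'_{c-1}(d)\rangle .$$
2. *Restriction gives equivalences $W_a(d)\simeq D(\mathfrak N^-(d))$ and $W_b(d)\simeq D(\mathfrak N^+(d))$.*

*Proof.* (1) Let $\lambda$ be the cocharacter of weight $1$ on $U''$ and weight $0$ on a complement. Then $\mathfrak E(d,j)=[R(d)^{\lambda\ge0}/P_\lambda]$. The functions on $R(d)^{\lambda\ge0}$ have non-positive $\lambda$-weights, and so does the Chevalley–Eilenberg complex of the unipotent radical of $P_\lambda$. Hence $q^*$ is fully faithful. Moreover, $\mathrm{RHom}(N\otimes\mathcal O,q^*G)=0$ for every $P_\lambda$-module $N$ with positive weights.

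For $\chi_d\ge0$, the kernel of the surjection $\Sigma_\chi(U)\to\Sigma_\chi(U/U'')$ has positive weights. It follows that
$$\mathrm{RHom}(\Sigma_\chi,p_*q^*G)=\begin{cases}\mathrm{RHom}(\Sigma_\mu,G)&\text{if }\chi=(\mu,0^j),\\0&\text{if $\chi$ has fewer than $j$ zero entries.}\end{cases} \tag{2.2}$$

Now let $\mu$ be a dominant weight of length $d-j$ with entries in $[1,c-1]$.

*Claim.* The cone of the natural map $\Sigma_{(\mu,0^j)}\to p_*q^*\Sigma_\mu$ is built from generators $\Sigma_\chi$ of $W_c(d)$ having fewer than $j$ zero entries.

To prove the claim, note that $\mathfrak E(d,j)$ is cut out in the Grassmann bundle $\mathrm{Gr}(j,U)$ by a regular section of $\mathrm{Hom}(U'',U/U''\oplus\mathbb C^a)$. Push forward the Koszul resolution of $q^*\Sigma_\mu$. The term of degree zero gives $\Sigma_{(\mu,0^j)}$. By the Borel–Weil–Bott theorem, every $\Sigma_\chi$ arising from any term satisfies
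$$\chi=w\gamma+\big(w(\rho+\sigma)-\rho\big),\qquad\gamma=(\mu,a_1,\dots,a_j),\quad 0\le a_s\le a.$$
Here $w$ is a permutation, $\rho$ is the half-sum of the positive roots, and $\sigma$ is a sum of distinct roots $e_s-e_t$ with $t\le d-j<s$. The Koszul degree is $\sum a_s$ plus the number of roots in $\sigma$.

The entries of $\gamma$ lie in $[0,c-1]$, and $w(\rho+\sigma)-\rho$ is a sum of negative roots. Thus $\chi_1\le c-1$ and $\chi_d\ge0$. Also, in each of the two summands of $\chi$, the last $j$ entries have non-negative sum. If $\chi$ has at least $j$ zero entries, both sums vanish. The first vanishing forces all $a_s=0$ and forces $w$ to preserve the two blocks. The second sum is then the number of roots in $\sigma$. So the Koszul degree is zero, and the claim follows.

By the claim, the images of the $\Psi_j$ lie in $W_c(d)$. They generate it, by induction on the number of zero entries of $\chi$. The claim and (2.2) show that there are no morphisms from the image of $\Psi_i$ to that of $\Psi_j$ for $i<j$. They also show that the natural map
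$$\mathrm{RHom}(\Sigma_\mu,G)\to\mathrm{RHom}(p_*q^*\Sigma_\mu,p_*q^*G)$$
is an isomorphism.

(2) If $a=0<d$, both $W_a(d)$ and $D(\mathfrak N^-(d))$ are zero. Suppose $a>0$. The Kempf–Ness strata of the complement of $\mathfrak N^-(d)$ are indexed by the dimension $j>0$ of the largest null subspace. The determinant of the conormal bundle of the $j$-th stratum has $\lambda$-weight $ja$. The generators of $W_a(d)$ have $\lambda$-weights in $[0,j(a-1)]$. So restriction is fully faithful on $W_a(d)$, by the window theorem [HL].

Let $I$ be its image. The functors $\Psi_j$ with $j>0$ take values in complexes vanishing on $\mathfrak N^-(d)$. By (1), for $c\ge a$ the restriction of $W_c(d)$ therefore lies in $I\otimes(\det U)^{c-a}$. The category $D(\mathfrak N^-(d))$ has a single generator, which is built from finitely many $\Sigma_\chi$. Hence some twist of $I$ is the whole category, and so is $I$.

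The second equivalence follows by replacing $U$ with $U^\vee$. This exchanges $a$ and $b$, and preserves $W_c(d)$ up to a twist. ∎

## 3. Flips of Quot schemes

Let $\mathfrak B$ be a smooth algebraic stack. Let $V$ be a vector bundle of rank $a+b$ on $C\times\mathfrak B$, with $b\ge a$. For $e\in\mathbb Z$, let $\mathfrak W(e)$ be the derived stack of triples $(\beta,Q,u)$, where

- $\beta\in\mathfrak B$,
- $Q$ is a coherent sheaf on $C$ of rank $b$ and degree $e$,
- $u\colon V_\beta\to Q$ is generically surjective.

It is open in the total space of $\mathrm{RHom}(V,Q)$ over $\mathfrak B\times\mathrm{Coh}(C)$.

A *generic condition* is a collection of open substacks $\mathfrak U(e)\subset\mathfrak W(e)$, $e\in\mathbb Z$, such that membership depends only on $\beta$ and on the kernel of $u$ at the generic point of $C$. Inside $\mathfrak U(e)$, let $\mathfrak U^+(e)$ be the locus where $Q$ is locally free, and $\mathfrak U^-(e)$ the locus where $u$ is surjective.

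**Theorem 3.1.** *Let $\mathfrak U$ be a generic condition with $\mathfrak U(e)=\emptyset$ for $e\ll0$. Then there is an SOD*
$$D(\mathfrak U^+(e))=\big\langle D\big(C^{(\vec j)}\times\mathfrak U^-(e-|\vec j|)\big):\vec j\in\mathbb Z_{\ge0}^{\,b-a}\big\rangle .$$

We define the functors and subcategories globally, and then compare them with Section 2.2 in charts.

Let $\mathfrak F(e,j)$ be the stack of points $(\beta,Q',u')\in\mathfrak U(e-j)$ together with an extension $0\to Q'\to Q\to T''\to0$, where $T''$ has length $j$. It gives a diagram
$$C^{(j)}\times\mathfrak U(e-j)\xleftarrow{\ q\ }\mathfrak F(e,j)\xrightarrow{\ p\ }\mathfrak U(e). \tag{3.1}$$
Put $\Psi_j(G)=p_*q^*\big(G\otimes\det R\Gamma(Q')^{-1}\big)$.

Suppose that a point $y=(\beta,Q,u)$ has a splitting $Q=Q'\oplus\mathcal O_x$ with $u$ landing in $Q'$. Then $\mathbb G_m$ acts on $y$, by $t^{-1}$ on $\mathcal O_x$ and trivially on the remaining data. Let $\mathcal W_c(\mathfrak U(e))$ be the category of perfect complexes whose derived fibre at $y$ has weights in $[0,c-1]$, for every such $y$ and every such splitting. Replacing $\mathfrak B$ with $C^{(j)}\times\mathfrak B$ defines $\mathcal W_c(C^{(j)}\times\mathfrak U(e))$.

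### 3.1. Charts

A *chart* consists of a smooth map $B\to\mathfrak B$ from a connected affine scheme and a subbundle $V_2\subset V_B$ of rank $b$. We restrict (3.1) to the chart by pulling back to $B$ and requiring $V_2\to Q$ to be generically an isomorphism. This requirement is a generic condition.

Every point lies in a chart. If $a=0$, take $V_2=V_B$. If $a>0$ and $L$ is a sufficiently negative line bundle, a general map $L^{\oplus b}\to V_\beta$ is a subbundle generically transverse to $\ker u$. It extends to a neighbourhood of $\beta$ in a smooth atlas.

**Lemma 3.2.** *Fix a chart and put $d=e-\deg V_2$. The restrictions of the diagrams (3.1) lie over a derived scheme $X$, independent of $j$. Étale locally on $X$, they are the base changes of the diagrams (2.1) along a map $X\to X_d$. Under this identification, $\mathfrak U^\pm$ corresponds to $\mathfrak N^\pm$, and $\det R\Gamma(Q)^{-1}$ corresponds to $\det U$.*

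*Proof.* First take $\mathfrak U=\mathfrak W$. Put $V_1=V_B/V_2$, and let $\epsilon\colon V_1\to V_2[1]$ be the extension class.

On the chart, $T=Q/V_2$ is a flat family of sheaves of length $d$. Giving $V_2\to Q$ is equivalent to giving $T$ and a map $\xi\colon T\to V_2[1]$. Extending $V_2\to Q$ to $u$ is equivalent to giving $\phi\colon V_1\to T$ and a homotopy $\xi\phi\simeq\epsilon$.

Let $\mathfrak N'$ be the stack of triples $(T,\phi,\xi)$ over $B$. Since $\mathrm{Ext}^1(V_1,T)=0=\mathrm{Hom}(T,V_2)$, it is a vector bundle over the product of $B$ with the stack of sheaves of length $d$. Let $\mathfrak A\to B$ be the linear stack of maps $V_1\to V_2[1]$. The restriction of $\mathfrak W(e)$ to the chart is then
$$\mathfrak N'\times_{\xi\phi,\,\mathfrak A,\,\epsilon}B.$$

Near a point of $B\times C^{(d)}$, choose an étale coordinate on $C$ which separates the points of the divisor, and trivialize $V_1$ and $V_2$ near these points. Put $U=H^0(T)^\vee$, with the endomorphism given by the coordinate. Then $\phi\in\mathrm{Hom}(U,\mathbb C^a)$, and by Serre duality $\xi\in\mathrm{Hom}(\mathbb C^b,U)$. So $\mathfrak N'$ has a good moduli space $g\colon\mathfrak N'\to X'$, which is étale locally the pull-back of $B\times\mathfrak N(d)\to B\times X_d$.

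A map to $\mathfrak A$ is a section of a perfect complex pulled back from $B$. Since $g_*\mathcal O=\mathcal O$, the map $\xi\phi$ factors uniquely through $X'$. Set $X=X'\times_{\mathfrak A}B$. This is a derived scheme, affine over $X'$, and the chart of $\mathfrak W(e)$ is $\mathfrak N'\times_{X'}X$.

A subsheaf $Q'\subset Q$ of colength $j$ through which $u$ factors corresponds to a subsheaf $T'\subset T$ through which $\phi$ factors. Equivalently, it corresponds to a null subspace of $U$ of dimension $j$. Replacing $T$ by $T'$ does not change $\xi\phi$. Since $q_*\mathcal O=\mathcal O$ in (2.1), the factorizations through $X'$ are compatible with both $p$ and $q$. Thus all of (3.1) is obtained by the same base change.

The map $u$ is surjective exactly when $\phi$ is, that is, when $U$ has no non-zero null subspace. The sheaf $Q$ is locally free exactly when $\xi$ vanishes on no non-zero subsheaf of $T$, that is, when $\mathbb C^b$ generates $U$. Also $\det R\Gamma(Q)^{-1}=\det U\otimes\det R\Gamma(V_2)^{-1}$, and the second factor comes from $B$.

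Finally, let $\mathfrak U$ be any generic condition. For a point $(\beta,Q,u)$, put $\bar Q=\operatorname{im}(u)/\text{torsion}$. Refining the filtration $\operatorname{im}(u)_{\rm tors}\subset\operatorname{im}(u)\subset Q$ degenerates this point to
$$(V_\beta\twoheadrightarrow\bar Q)\oplus\bigoplus_x\mathcal O_x^{\oplus m_x}.$$
The corresponding framed representation is semisimple, so this is the unique closed point in its fibre over $X$. It has the same generic kernel as $u$. Hence $\beta$ and the generic kernel are constant on the fibres over $X$.

Good moduli maps are closed, so $\mathfrak U(e)$ is the preimage of an open subset of $X$. Adding a torsion summand to $Q$ does not change the generic kernel. The same open subset therefore cuts out the other two terms of (3.1), and we replace $X$ with it. ∎

**Lemma 3.3.** *Let $X\to X_d$ be a map from an affine derived scheme whose truncation is of finite type, and let $c\ge a$. For a perfect complex $G$ on $\mathfrak N(d)\times_{X_d}X$, the following are equivalent.*

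1. *$G$ lies in the thick subcategory generated by the pull-back of $W_c(d)$.*
2. *Whenever a point $y$ has a one-dimensional unframed direct summand, the weights on $G|_y$ of the cocharacter scaling that summand lie in $[0,c-1]$.*

*Proof.* The generators of $W_c(d)$ satisfy (2), so (1) implies (2).

Assume (2). If $c=0$, then $a=0$. For $d>0$ every closed point then has an unframed summand, so $G=0$. For $d=0$ there is nothing to prove.

Let $c\ge1$, and let $y$ be a closed point. Its stabilizer is $\prod_x GL(m_x)$, acting on the multiplicity spaces of the unframed summands. By (2), the highest weights occurring in $H^*(G|_y)$ have entries in $[0,c-1]$. Each irreducible constituent is thus a summand of the fibre of a generator $\Sigma_\chi$: pad its highest weight with zeros and reorder.

Let $i$ be the top degree of $H^*(G|_y)$. Choose a sum $N$ of generators and an equivariant surjection $N|_y\to H^i(G|_y)$. Shrink $X$ around the image of $y$, so that $G$ has no cohomology above degree $i$. By linear reductivity, the surjection lifts to a map $N[-i]\to G$, whose cone again satisfies (2).

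If $G|_y$ has cohomology in more than one degree, the fibre of the cone has smaller amplitude. Otherwise, after shrinking $X$ again, $G[i]$ is a vector bundle and a direct summand of $N$. By induction on the amplitude, (1) holds Zariski locally on $X$.

This suffices. Condition (1) says that the projection of $G$ to the right orthogonal of the generators, taken in the quasi-coherent category, is zero. That projection commutes with localization on $X$. ∎

### 3.2. Proof of Theorem 3.1

We claim that for $c>a$ there is an SOD
$$\mathcal W_c(\mathfrak U(e))=\big\langle\Psi_j\,\mathcal W_{c-1}(C^{(j)}\times\mathfrak U(e-j)):j\ge0\big\rangle \tag{3.2}$$
with fully faithful $\Psi_j$, ordered by decreasing $j$. We also claim that restriction gives equivalences
$$\mathcal W_a(\mathfrak U(e))\simeq D(\mathfrak U^-(e)),\qquad\mathcal W_b(\mathfrak U(e))\simeq D(\mathfrak U^+(e)). \tag{3.3}$$
By hypothesis, only finitely many terms of (3.2) are non-zero.

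By Lemma 3.2, the map $p$ is proper and quasi-smooth. So $\Psi_j$ preserves perfect complexes and commutes with base change. All the categories involved satisfy descent for smooth covers of $\mathfrak B$, for covers by generic conditions, and for étale covers of $X$. Fully faithful functors, equivalences and finite SODs pass to limits of categories. We may therefore work in a chart, over an affine $X$ mapping to $X_d$.

Proposition 2.2 is linear over $X_d$. We apply $-\otimes_{D(X_d)}D(X)$ to it. By [BFN], this produces the categories of perfect complexes on the base changes. By Lemma 3.3, it carries $W_c(d)$ to $\mathcal W_c$. The same lemma, applied to
$$(\mathbb A^j\times X_{d-j})\times_{X_d}X\to X_{d-j},$$
shows that it carries $W'_{c-1}(d-j)$ to $\mathcal W_{c-1}$. This proves (3.2) and (3.3).

Now apply (3.2) for $c=b,b-1,\dots,a+1$, each time absorbing the new symmetric power into $\mathfrak B$. Together with (3.3), this gives the theorem. ∎

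## 4. Categorical formula for ruled surfaces

### 4.1. Intermediate moduli stacks

Write $S=\mathbb P(W)$ with $\pi_*\mathcal O(1)=W$. For $E\in D(S)$, put $V_k(E)=R\pi_*E(k)$. By the relative Beilinson theorem, the functor
$$E\longmapsto\big(V_k(E)\otimes W\to V_{k+1}(E)\big) \tag{4.1}$$
is an equivalence from $D(S)$ to the category of pairs of perfect complexes on $C$ equipped with such a map. The same holds in derived families. There are exact triangles
$$V_{k-1}(E)\otimes\det W\to V_k(E)\otimes W\to V_{k+1}(E), \tag{4.2}$$
$$\pi^*(V_k(E)\otimes\det W)(-k-2)\to\pi^*V_{k+1}(E)(-k-1)\to E. \tag{4.3}$$
If $\mathrm{ch}(E)=(r,dF,-n)$, then $n=-\chi(E(-1))$. For $k\ge-1$, the complex $V_k(E)$ has rank $r(k+1)$ and degree
$$(k+1)d-n+r\deg\mathrm{Sym}^kW. \tag{4.4}$$

**Definition 4.1.** For $k\ge-1$, let $\mathfrak M_k(d,n)$ be the derived stack of objects $E\in D(S)$ with Chern character $(r,dF,-n)$ such that

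1. $E$ restricts to $\mathcal O^{\oplus r}$ on the generic fibre, and
2. $V_k(E)$ and $V_{k+1}(E)$ are vector bundles in degree zero.

Both conditions are open.

**Lemma 4.2.**

1. *$\mathfrak M_{-1}(d,n)$ is $\mathrm{Bun}_r^d(C)$ if $n=0$, and is empty otherwise.*
2. *$\mathfrak M_k(d,n)$ is empty if $n<0$.*
3. *$\mathfrak M_k(d,n)=\mathfrak M(d,n)$ if $k\ge n-1$.*

*Proof.* (1) The bundle $V_{-1}(E)$ has rank zero, so it vanishes. By (4.3), $E=\pi^*V_0(E)$.

(2) Let $G$ be torsion-free and trivial on the generic fibre. Then $R^0\pi_*G(-1)=0$ and $R^1\pi_*G(-1)$ is torsion. Hence
$$-\chi(G(-1))\ge0. \tag{4.5}$$

Let $E\in\mathfrak M_k(d,n)$. The first map in (4.3) is a generically injective map of vector bundles, so $E$ is a sheaf. Its torsion subsheaf $T$ is supported on fibres. The sheaf $R^0\pi_*T(k+1)$ is a torsion subsheaf of the bundle $V_{k+1}(E)$, so it is zero. If $T\ne0$, it follows that $T$ is purely one-dimensional and $\chi(T(k+1))\le0$. Hence $\chi(T(-1))\le-(k+2)$. Applying (4.5) to $E/T$ gives $n\ge0$, and gives $n\ge k+2$ when $T\ne0$.

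(3) By the last inequality, every $E\in\mathfrak M_k(d,n)$ is torsion-free when $k\ge n-1$.

Conversely, let $E\in\mathfrak M(d,n)$, and suppose that $R^1\pi_*E(k)\ne0$. Then $E$ surjects onto $\mathcal O_{F_x}(-l)$ for some fibre $F_x$ and some $l\ge k+2$. Applying (4.5) to the kernel gives $n\ge l\ge k+2$. So for $k\ge n-1$, both $V_k(E)$ and $V_{k+1}(E)$ are torsion-free sheaves on $C$, hence vector bundles.

Finally, $\mathrm{Ext}^2(E,E)=\mathrm{Hom}(E,E\otimes\omega_S)^\vee=0$, as one sees on the generic fibre. So the derived structure on $\mathfrak M(d,n)$ is classical and smooth. ∎

### 4.2. Main theorem

**Proposition 4.3.** *For $k\ge0$, there is an SOD*
$$D(\mathfrak M_k(d,n))=\big\langle D\big(C^{(\vec j)}\times\mathfrak M_{k-1}(d-|\vec j|,\ n-(k+1)|\vec j|)\big):\vec j\in\mathbb Z_{\ge0}^{2r}\big\rangle .$$

*Proof.* Let $\mathfrak B$ be the stack of vector bundles on $C$ of rank $r(k+1)$ and degree (4.4). Let $V$ be the universal bundle tensored with $W$. Put $a=rk$ and $b=r(k+2)$.

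By (4.1), a point $(\beta,Q,u)\in\mathfrak W(e)$ defines an object $E\in D(S)$ with $V_k(E)=\beta$ and $V_{k+1}(E)=Q$. Let $\mathfrak U(e)$ be the open locus where $E$ is trivial on the generic fibre. This is a generic condition.

By definition, $\mathfrak U^+(e)$ is one of the stacks $\mathfrak M_k$. We check that $\mathfrak U^-(e)$ is one of the stacks $\mathfrak M_{k-1}$. If $u$ is surjective, then (4.2) identifies $V_{k-1}(E)\otimes\det W$ with $\ker u$, which is a vector bundle. Conversely, for $E\in\mathfrak M_{k-1}$, the first map in (4.2) is a generically injective map of vector bundles. So $V_{k+1}(E)$ is its cokernel.

Let $e$ be the degree for which $\mathfrak U^+(e)=\mathfrak M_k(d,n)$. By (4.4), lowering $\deg V_{k+1}$ by $j$ while fixing $\deg V_k$ gives
$$\mathfrak U^-(e-j)=\mathfrak M_{k-1}(d-j,\ n-(k+1)j).$$
This is empty for $j\gg0$, by Lemma 4.2(2). Replacing $Q$ with the image of $u$ shows that $\mathfrak U(e-j)$ is also empty for $j\gg0$. So Theorem 3.1 applies, with $b-a=2r$. ∎

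*Proof of Theorem 1.1.* We may assume $n\ge0$. By Lemma 4.2(3), $\mathfrak M(d,n)=\mathfrak M_{n-1}(d,n)$. Apply Proposition 4.3 for $k=n-1,\dots,0$, taking products with the symmetric powers already produced. The step $k=p-1$ contributes a tuple $(j_{\alpha,p})_{1\le\alpha\le 2r}$. At the end, the components are
$$D\Big(\mathfrak M_{-1}\big(d-|\vec j|,\ n-\textstyle\sum p\,j_{\alpha,p}\big)\times\prod_{\alpha,p} C^{(j_{\alpha,p})}\Big),$$
one for each array $\vec j$. By Lemma 4.2(1), the non-zero ones are exactly those in the theorem. ∎

## 5. Categorical formula for root stacks

In this section we keep the hypotheses of Theorem 1.2. By coprimality, $M(w)$ is projective, consists of slope stable sheaves, and carries a universal sheaf. The space $P(w;\vec k)$ is closed in a relative flag Quot scheme over $M(w)$, so it is projective. We also allow $m=1$, in which case $P=M(w)$. We may assume that the spaces considered are non-empty.

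### 5.1. Moduli spaces on the root stack

Let $f\colon\mathcal S\to S$ be the $m$-th root stack, with $f^*Z=m\mathcal Z$. The assignment
$$\mathbf E\longmapsto\big(E_i=f_*\mathbf E((m-1-i)\mathcal Z)\big)_{i\in\mathbb Z}$$
identifies flat families of torsion-free sheaves on $\mathcal S$ with flat families of decreasing chains satisfying $E_{i+m}=E_i(-Z)$; see [BV]. A chain (1.2) corresponds to a simple sheaf $\mathbf E\subset f^*E_0$. The quotient $\tau=f^*E_0/\mathbf E$ has finite length and is supported on $\mathcal Z$.

**Lemma 5.1.** *The scheme $P(w;\vec k)$ is smooth of pure dimension*
$$1+p_g(S)-\chi(w,w)+r|\vec k|.$$

*Proof.* Put $G=E_0^{\vee\vee}$, so that $\mathbf E^{\vee\vee}=f^*G$. We have $\omega_{\mathcal S}=f^*\omega_S((m-1)\mathcal Z)$, and hence $f_*\omega_{\mathcal S}=\omega_S$. Write a subscript $0$ for traceless parts. Serre duality gives
$$\mathrm{Ext}^2(\mathbf E,\mathbf E)_0^\vee=\mathrm{Hom}(\mathbf E,\mathbf E\otimes\omega_{\mathcal S})_0\subset\mathrm{Hom}(G,G\otimes\omega_S)_0 .$$
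Since $G$ is slope stable, the last space vanishes under each of our three hypotheses. Obstructions are traceless, by the Mukai–Artamkin argument (see [HuL, §4.5]). So $P(w;\vec k)$ is smooth of dimension $1+p_g(S)-\chi(\mathbf E,\mathbf E)$.

It remains to compute $\chi(\mathbf E,\mathbf E)$. The composition factors of $\tau$ can be moved along $\mathcal Z$ away from the support of $\tau$, so $\chi(\tau,\tau)=0$. By adjunction and Serre duality,
$$\chi(f^*E_0,\tau)=r\cdot\operatorname{length}(f_*\tau)=r\cdot\operatorname{length}(E_0/E_{m-1})=r|\vec k|,$$
$$\chi(\tau,f^*E_0)=r\cdot\operatorname{length}\big(f_*\tau((m-1)\mathcal Z)\big)=0 .$$
Therefore $\chi(\mathbf E,\mathbf E)=\chi(w,w)-r|\vec k|$. ∎

### 5.2. Wall-crossing via Quot schemes

Let $B=P(w;k_1,\dots,k_{m-2})$. On $Z\times B$, consider the $B$-flat sheaf
$$\mathcal G=\mathcal E_{m-2}/\mathcal E_0(-Z)$$
formed from the universal chain. It has rank $r$. Put $\mathcal H=\mathcal Ext^1_{Z\times B}(\mathcal G,\mathcal O)$.

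**Proposition 5.2.** *There are isomorphisms*
$$\mathrm{Quot}(\mathcal G,k)\cong P(w;k_1,\dots,k_{m-2},k),$$
$$\mathrm{Quot}(\mathcal H,l)\cong P\big(w+(0,0,l);\,l,k_1,\dots,k_{m-2}\big).$$

*Proof.* The first isomorphism is the definition of $P$.

For the second, let $B'\to B$ be a test scheme. The sheaf $\mathcal G$ has a two-term locally free resolution which stays exact after base change. So the formation of $\mathcal H$ commutes with base change. The functor $T\mapsto T^*=\mathcal Ext^1(T,\mathcal O)$ is a duality on flat families of sheaves of length $l$ on $Z$. It gives
$$\mathrm{Hom}(T,\mathcal G_{B'})=\mathrm{Hom}\big(R\mathcal Hom(\mathcal G_{B'},\mathcal O)[1],T^*\big)=\mathrm{Hom}(\mathcal H_{B'},T^*).$$
On each fibre, $\mathcal H$ is the dual of the torsion subsheaf of $\mathcal G$. So surjections $\mathcal H_{B'}\to T^*$ correspond to fibrewise injective maps $T\to\mathcal G_{B'}$.

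Hence $\mathrm{Quot}(\mathcal H,l)$ represents flat families of sheaves $E'$ with
$$E_0(-Z)\subset E'\subset E_{m-2},\qquad\operatorname{length}(E'/E_0(-Z))=l.$$
Such an $E'$ is the same as a chain
$$E'(Z)\supset E_0\supset\dots\supset E_{m-2}\supset E'$$
of the form (1.2). Its first term has Chern character $w+(0,0,l)$. It is slope stable exactly when $E_0$ is, because the two sheaves agree outside a finite set. ∎

*Proof of Theorem 1.2.* We have $\chi(w+(0,0,l),w+(0,0,l))=\chi(w,w)+2rl$. By Lemma 5.1, the base $B$ is smooth, and the two Quot schemes in Proposition 5.2 are smooth of dimensions $\dim B+rk$ and $\dim B-rl$. So Theorem 2.1 gives
$$D(P(w;k_1,\dots,k_{m-1}))=\big\langle D\big(Z^{(\vec j)}\times P(w+(0,0,l);\,l,k_1,\dots,k_{m-2})\big)\big\rangle,$$
where $\vec j\in\mathbb Z_{\ge0}^r$ and $l=k_{m-1}-|\vec j|\ge0$.

Applying this $m-1$ times returns the entries to their original positions:
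$$D(P(w;\vec k))=\Big\langle D\Big(\prod_{i=1}^{m-1}Z^{(\vec j_i)}\times P\big(w+(0,0,|\vec l\,|);\vec l\,\big)\Big)\Big\rangle,\qquad l_i=k_i-|\vec j_i|\ge0. \tag{5.1}$$
We iterate (5.1) on every component with $\vec l\ne0$. In each such component, $w_2$ has increased by at least one. By the Bogomolov inequality the process stops, leaving only the spaces $P(w';0)=M(w')$.

Number the rounds $p=0,1,\dots$, and let $j_{\alpha,i,p}$ be the entries of $\vec j_i$ in round $p$. Ending with $\vec l=0$ means that $\sum_{\alpha,p}j_{\alpha,i,p}=k_i$ for all $i$. In round $p$, the class $w_2$ increases by $\sum_{\alpha,i}\sum_{p'>p}j_{\alpha,i,p'}$. So the total increase is $\sum p\,j_{\alpha,i,p}$, as claimed. ∎

Taking Euler characteristics of Hochschild homology gives the numerical form of the theorem.

**Corollary 5.3.** *Under the hypotheses of Theorem 1.2, put $w_{[n]}=w-(0,0,n)$. Then*
$$\sum_{n,\vec k}e\big(P(w_{[n]};\vec k)\big)\,q^n\prod_i y_i^{k_i}=\Big(\sum_ne\big(M(w_{[n]})\big)q^n\Big)\prod_{i=1}^{m-1}\prod_{p\ge0}(1-q^py_i)^{-r\,e(Z)} .$$
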